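\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OS}{O_{\mathcal{S}}}
\newcommand{\nPi}{\widetilde{\Pi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the fidelity bounds for semiclassical Lagrangian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Floch computed the semiclassical asymptotics of the sub-fidelity and
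super-fidelity of the mixed states carried by two transversal Lagrangian
submanifolds of a quantizable closed K\"ahler manifold. We give a short proof
of his theorem, with the same constants and remainders. The traces comparing
the two states are Schatten norms of a single operator, and a rescaling reduces
their computation to a Gaussian integral in one variable. We then apply the same
reduction to the fidelity itself, and prove the asymptotics that he conjectured.
\end{abstract}

\section{Introduction}

\subsection{States in geometric quantization}

The geometric quantization of Kostant and Souriau \cite{Kos,Sou} attaches to a
closed connected K\"ahler manifold $(M,\omega)$ of real dimension $2n$, with a
prequantum line bundle $L$, the Hilbert spaces $\Hil_k=H^0(M,L^k)$. One would
like to represent submanifolds of $M$ by states on $\Hil_k$ as $k\to+\infty$.

For Lagrangian submanifolds satisfying the Bohr--Sommerfeld condition, this can
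be done with pure states \cite{BPU}. Le Floch \cite{LF} treated an arbitrary
closed submanifold $\Sigma$ with a probability density $\sigma$. He averaged the
coherent projectors over $\Sigma$ and obtained a mixed state
$\rho_k(\Sigma,\sigma)$. P\'erez-Esteva and Uribe \cite{PU} later studied the
spectrum of the analogous states for submanifolds of $\C^n$.

\subsection{Main results}

Let $\Gamma_1,\Gamma_2$ be closed connected Lagrangian submanifolds which meet
transversally at $s\geq1$ points. Let $\sigma_1,\sigma_2$ be smooth positive
probability densities on them, and put $\rho_{k,i}=\rho_k(\Gamma_i,\sigma_i)$.
The fidelity $F$ of these states lies between their sub-fidelity $E$ and their
super-fidelity $G$ \cite{Mis}. Our purpose is to give a simpler proof of the main
theorem of \cite{LF}.

\begin{thmintro}[Le Floch]
There are explicit constants $C_E,C_G>0$ such that
\begin{align*}
E(\rho_{k,1},\rho_{k,2})&=\Big(\frac{2\pi}{k}\Big)^{n}C_E+O\big(k^{-(n+1)}\big),\\
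G(\rho_{k,1},\rho_{k,2})&=1-\Big(\frac{2\pi}{k}\Big)^{n/2}C_G
+O\big(k^{-\min(n,\frac n2+1)}\big).
\end{align*}
\end{thmintro}

The constants are given in Theorems \ref{thm:sub} and \ref{thm:super}. The
original proof, the only one we know of, applies the stationary phase lemma to
three different integrals. The hardest one represents
$\Tr((\rho_{k,1}\rho_{k,2})^2)$. It has a complex phase in $4n$ variables, whose
Hessian is computed from the connection on $L$ and then evaluated by two
determinant identities for principal angles.

We work instead with the operator $T_k$ whose kernel is the normalized Bergman
kernel restricted to $\Gamma_1\times\Gamma_2$. The two traces entering $E$ are
$\|T_k\|_2^2$ and $\|T_k\|_4^4$. At an intersection point, $T_k$ rescales to a
tensor product of $n$ operators on $L^2(\R)$ with kernels
\begin{equation}\label{eq:K}
K_\alpha(u,v)=\exp\Big(-\frac{u^2+v^2}{4}+\frac{e^{-i\alpha}uv}{2}\Big),
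\qquad 0<\alpha<\pi .
\end{equation}
A reflection symmetry removes the correction of order $k^{-1/2}$, and both
constants are read from the kernel of $K_\alpha K_\alpha^*$. Taylor's formula
replaces the stationary phase lemma, and no determinant is computed. The only
deep input is the description of the Bergman kernel, on which \cite{LF} also
rests. We use no result of \cite{LF}.

The fidelity equals $\|T_k\|_1^2$, so the method applies to it as well. In
Theorem \ref{thm:fid} we show that
\[
F(\rho_{k,1},\rho_{k,2})=\Big(\frac{2\pi}{k}\Big)^{n}C_F+O\big(k^{-(n+1)}\big)
\]
with an explicit $C_F$. This is \cite[Conjecture 1]{LF}, which to our knowledge
had not been proved.

Several ingredients are borrowed. The factorization of the state through a
restriction operator appears in \cite{PU}, and the formula $F=\|T_k\|_1^2$ is a
form of Uhlmann's theorem \cite{Uhl}. Rescaling by $k^{-1/2}$, and the parity of
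the resulting terms, are standard in the study of Bergman kernels
\cite{SZ,DLM,Cha16}. The normal form of two Lagrangian subspaces is classical.
Our computation of the purity is a variant of the one in \cite{LF}, and we
deduce $E$ and $G$ from the traces as is done there.

\subsection{Structure of the article}

Section \ref{sec:prelim} recalls the Bergman kernel and proves two elementary
lemmas. Section \ref{sec:states} introduces the states and the operator $T_k$.
The proof of Le Floch's theorem is completed in Section \ref{sec:subsuper}.
Section \ref{sec:fid}, which is not needed for that proof, treats the fidelity
and the example of two great circles on the sphere.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{The setting and the Bergman kernel}

We write $g$ for the K\"ahler metric. The bundle $L$ is Hermitian and
holomorphic, with Chern curvature $-i\omega$, and the scalar product of $\Hil_k$
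is defined with the measure $\omega^n/n!$. The Bergman kernel is the section
$\Pi_k(x,y)=\sum_j\phi_j(x)\otimes\overline{\phi_j(y)}$ of
$L^k\boxtimes\bar L^k$, where $(\phi_j)$ is an orthonormal basis of $\Hil_k$. The
metric identifies $L_x\otimes\bar L_x$ with $\C$.

The following theorem was deduced from \cite{BS} by Charles \cite{Cha03}; see
also \cite[Theorem 1.1, Remark 1.2 and Proposition 2.3]{Cha16}.

\begin{thm}\label{thm:bergman}
There is a smooth section $S$ of $L\boxtimes\bar L$ with these properties.
\begin{enumerate}
\item $S(x,x)=1$, and $|S(x,y)|<1$ for $x\neq y$.
\item $S$ is holomorphic in $x$ and antiholomorphic in $y$, up to errors
vanishing to infinite order on the diagonal.
\item $\Pi_k=(k/2\pi)^nS^k\,(a+k^{-1}a_k)+O(k^{-\infty})$, where $a$ is smooth,
$a(x,x)=1$, and $(a_k)$ is bounded in $C^\infty(M\times M)$. The remainder is
uniformly $O(k^{-\infty})$, together with each of its covariant derivatives.
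\end{enumerate}
\end{thm}

We always take $k$ so large that $\Pi_k(x,x)>0$ on $M$. The normalized kernel
satisfies
\begin{equation}\label{eq:norm}
\nPi_k(x,y):=\frac{\Pi_k(x,y)}{\sqrt{\Pi_k(x,x)\Pi_k(y,y)}}
=S^k\,(a+k^{-1}\tilde a_k)+O(k^{-\infty}),
\end{equation}
with $(\tilde a_k)$ bounded in $C^\infty$. In particular it is $O(k^{-\infty})$
on compact sets which avoid the diagonal.

We need the second order Taylor expansion of $S$. Let $z$ be holomorphic
coordinates centered at $m\in M$, whose differential at $m$ is an isometry onto
$\C^n$. If $\tau$ is a holomorphic frame of $L$ and $|\tau|^2=e^{-\varphi}$, then
$\omega=i\partial\bar\partial\varphi$. After multiplying $\tau$ by the
exponential of a holomorphic polynomial, we have
$\varphi=\frac12|z|^2+O(3)$, where $O(3)$ denotes a function vanishing to third
order at the origin. Write $S=e^{\psi(z,w)}\tau(z)\otimes\overline{\tau(w)}$ with
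$\psi(0,0)=0$. Property 1 gives $\psi(z,z)=\varphi(z)$, and by property 2 the
Taylor series of $\psi$ contains only $z$ and $\bar w$. Hence
$\psi=\frac12z\cdot\bar w+O(3)$. In the unit frame $t=\tau/|\tau|$ this reads
\begin{equation}\label{eq:Phi}
S=e^{-\Phi}\,t\otimes\bar t,\qquad
\Phi(z,w)=\frac{|z|^2+|w|^2}{4}-\frac{z\cdot\bar w}{2}+O(3).
\end{equation}

\subsection{Fidelity and Schatten norms}

A state is a positive semidefinite operator of trace one. The fidelity
\cite{Uhl,Joz}, sub-fidelity and super-fidelity \cite{Mis} of two states are
\begin{align*}
F(\rho,\eta)&=\Big(\Tr\sqrt{\sqrt\rho\,\eta\sqrt\rho}\Big)^2,\\
E(\rho,\eta)&=\Tr(\rho\eta)+\sqrt{2\big((\Tr(\rho\eta))^2-\Tr((\rho\eta)^2)\big)},\\
G(\rho,\eta)&=\Tr(\rho\eta)+\sqrt{(1-\Tr\rho^2)(1-\Tr\eta^2)}.
\end{align*}

The Schatten norm $\|X\|_q$ is the $\ell^q$ norm of the singular values of $X$.
It is multiplicative under tensor products, and $\|X\|_q^q$ is additive under
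orthogonal direct sums. We use the same letter for an integral operator and its
kernel. The norm $\|X\|_2$ is the $L^2$ norm of the kernel,
$\|X\|_4\leq\|X\|_2$, and $\|X\|_4^4=\|XX^*\|_2^2$.

\subsection{Principal angles}

Take orthonormal bases of two $n$-dimensional subspaces of a Euclidean space,
and form the matrix of their scalar products. The principal angles
$\theta_1,\dots,\theta_n\in[0,\frac\pi2]$ between the subspaces are the angles
whose cosines are the singular values of this matrix
\cite[Section 12.4.3]{GVL}.

\begin{lm}\label{lm:angles}
Let $V_1,V_2$ be transversal Lagrangian subspaces of a Hermitian space $V$ of
complex dimension $n$. There is a unitary identification $V=\C^n$ for which
\[
V_1=\R^n,\qquad V_2=e^{i\alpha_1}\R\times\dots\times e^{i\alpha_n}\R,
\qquad 0<\alpha_\ell<\pi .
\]
Up to order, $\sin\alpha_\ell=\sin\theta_\ell$.
\end{lm}

\begin{proof}
An orthonormal basis of $V_1$ is a unitary basis of $V$, so we may assume that
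$V_1=\R^n\subset\C^n$. By transversality $V_2=\{Ay+iy: y\in\R^n\}$ for a real
matrix $A$, which is symmetric because $V_2$ is Lagrangian. Diagonalize $A$ in an
orthonormal basis and call its eigenvalues $\cot\alpha_\ell$. This gives the
normal form. The matrix of scalar products is then
$\operatorname{diag}(\cos\alpha_\ell)$, so $\cos\theta_\ell=|\cos\alpha_\ell|$ up
to order.
\end{proof}

\subsection{Rescaling}

From now on $\eps=k^{-1/2}$. We write $\OS(\eps^2)$ for $\eps^2$ times a bounded
family in the Schwartz space.

\begin{lm}\label{lm:scale}
Let $U\subset\R^d$ be a bounded convex open neighbourhood of $0$. Let
$\varphi\in C^\infty(\overline U,\C)$ satisfy $\varphi=Q+O(3)$, with $Q$ a
quadratic form, and $\re\varphi(w)\geq c|w|^2$ with $c>0$. Let
$b,b_k\in C_c^\infty(U)$, with $(b_k)$ bounded in $C^\infty$. Then there is an
odd polynomial $p$ such that
\[
(b+k^{-1}b_k)(\eps w)\,e^{-k\varphi(\eps w)}
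=\big(b(0)+\eps p(w)\big)e^{-Q(w)}+\OS(\eps^2).
\]
The remainder is controlled by $c$ and by bounds on the derivatives of
$\varphi$, $b$ and $b_k$.
\end{lm}

\begin{proof}
Regard $\eps$ as a variable in $[-1,1]$. For $\eps w\in U$ put
\[
\varphi_\eps(w)=\int_0^1(1-t)\,d^2\varphi(t\eps w)(w,w)\,dt .
\]
This equals $\eps^{-2}\varphi(\eps w)$ if $\eps\neq0$, and $Q(w)$ if $\eps=0$.
Its real part is at least $c|w|^2$, and each of its derivatives in $(\eps,w)$ is
bounded by a polynomial in $w$. So $b(\eps w)e^{-\varphi_\eps(w)}$, extended by
zero, is smooth in $(\eps,w)$, and each of its derivatives is
$O(e^{-c|w|^2/2})$. Taylor's formula in $\eps$ gives the claimed expansion for
this function, with $p(w)=db(0)w-b(0)\varphi_3(w)$, where $\varphi_3$ is the
cubic Taylor term of $\varphi$. The same bounds on the $w$-derivatives show that
the term containing $k^{-1}b_k$ is $\OS(\eps^2)$.
\end{proof}

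\section{The state attached to a submanifold with density}\label{sec:states}

\subsection{Definition and factorization}

The coherent projector $P_k^x$ is the rank one orthogonal projector of $\Hil_k$
determined by $\langle P_k^x\phi,\phi\rangle=|\phi(x)|^2/\Pi_k(x,x)$. Let
$\Sigma\subset M$ be a closed submanifold of dimension $d\geq1$, with a smooth
positive density $\sigma$ of total mass one.

\begin{dfn}[\cite{LF}]
The state attached to $(\Sigma,\sigma)$ is
$\rho_k(\Sigma,\sigma)=\int_\Sigma P_k^x\,\sigma(x)$.
\end{dfn}

Consider the normalized restriction operator
\[
R:\Hil_k\to L^2(\Sigma,L^k;\sigma),\qquad
(R\phi)(x)=\frac{\phi(x)}{\sqrt{\Pi_k(x,x)}} .
\]
By definition $\langle\rho_k(\Sigma,\sigma)\phi,\phi\rangle=\|R\phi\|^2$, that is,
$\rho_k(\Sigma,\sigma)=R^*R$.

\begin{lm}\label{lm:gram}
Let $\rho_i=R_i^*R_i$ be the states attached to $(\Sigma_i,\sigma_i)$, $i=1,2$.
The operator $T_k=R_1R_2^*$ has kernel $\nPi_k|_{\Sigma_1\times\Sigma_2}$, and
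\[
\Tr(\rho_1\rho_2)=\|T_k\|_2^2,\qquad
\Tr\big((\rho_1\rho_2)^2\big)=\|T_k\|_4^4,\qquad
F(\rho_1,\rho_2)=\|T_k\|_1^2 .
\]
\end{lm}

\begin{proof}
The kernel is $\sum_jR_1\phi_j(x)\otimes\overline{R_2\phi_j(y)}=\nPi_k(x,y)$.
Since $XY$ and $YX$ have the same nonzero eigenvalues with multiplicities, so do
$T_kT_k^*=R_1\rho_2R_1^*$, $\rho_1\rho_2$ and
$\sqrt{\rho_1}\rho_2\sqrt{\rho_1}$.
\end{proof}

\subsection{The purity}

\begin{prop}\label{prop:purity}
Let $f$ be the quotient of $\sigma$ by the Riemannian volume of $\Sigma$. Then
\[
\Tr\big(\rho_k(\Sigma,\sigma)^2\big)
=\Big(\frac{2\pi}{k}\Big)^{d/2}\Big(\int_\Sigma f\sigma+O(k^{-1})\Big).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lm:gram}, the trace is $\iint|\nPi_k(x,y)|^2\sigma(y)\sigma(x)$.
Fix $x$, and let $y=\gamma(v)$ be normal coordinates on $\Sigma$ centered at $x$,
on a small ball of radius independent of $x$. Cutting off the $y$-integral inside
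this ball costs $O(k^{-\infty})$. By \eqref{eq:Phi},
$-\log|S(x,\gamma(v))|^2=\frac12|v|^2+O(3)$, and $\gamma^*\sigma=f(x)\,dv$ at
$v=0$. Substitute $v=\eps w$ and apply \eqref{eq:norm} and Lemma \ref{lm:scale}.
The odd term integrates to zero, so
\[
\int_\Sigma|\nPi_k(x,y)|^2\sigma(y)
=\eps^d\Big(f(x)\int_{\R^d}e^{-|w|^2/2}dw+O(\eps^2)\Big).
\]
By compactness, the bounds in Lemma \ref{lm:scale} are uniform in $x$. Now
integrate over $x$.
\end{proof}

\section{Sub-fidelity and super-fidelity of two Lagrangian states}
\label{sec:subsuper}

We return to the Lagrangian submanifolds $\Gamma_1,\Gamma_2$ of the introduction,
with intersection points $m_1,\dots,m_s$. Let $f_i$ be the quotient of $\sigma_i$
by the Riemannian volume of $\Gamma_i$, and let
$\theta_{1,\nu},\dots,\theta_{n,\nu}$ be the principal angles between
$T_{m_\nu}\Gamma_1$ and $T_{m_\nu}\Gamma_2$. Put
\[
\beta_\nu=f_1(m_\nu)f_2(m_\nu),\qquad
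A_\nu=\frac{\beta_\nu}{\prod_{\ell=1}^n\sin\theta_{\ell,\nu}},\qquad
r_\nu=\prod_{\ell=1}^n\frac{\sin\theta_{\ell,\nu}}{\sqrt{1+\sin^2\theta_{\ell,\nu}}} .
\]

\begin{thm}[{\cite[Theorem 4.2]{LF}}]\label{thm:sub}
We have
\[
E(\rho_{k,1},\rho_{k,2})
=\Big(\frac{2\pi}{k}\Big)^n\Big(C_1+\sqrt{2(C_2+C_3)}\Big)+O\big(k^{-(n+1)}\big),
\]
where $C_1=\sum_\nu A_\nu$, $C_2=\sum_{\nu\neq\nu'}A_\nu A_{\nu'}$ and
$C_3=\sum_\nu(1-r_\nu)A_\nu^2$.
\end{thm}

We first describe the operator $T_k$ of Lemma \ref{lm:gram} for the pair
$\Gamma_1,\Gamma_2$, and then compute its norms.

\subsection{The local model}

Let $\alpha_1,\dots,\alpha_n$ be the angles that Lemma \ref{lm:angles} gives at
$m_\nu$. With the notation \eqref{eq:K}, let
$K_\nu=K_{\alpha_1}\otimes\dots\otimes K_{\alpha_n}$, acting on $L^2(\R^n)$.

\begin{prop}\label{prop:model}
One can write $T_k=\bigoplus_\nu T_{k,\nu}+N_k$, where $\|N_k\|_2=O(k^{-\infty})$
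and $T_{k,\nu}$ is unitarily equivalent to an operator on $L^2(\R^n)$ with kernel
\[
\eps^n\sqrt{\beta_\nu}\,\big(K_\nu+\eps K_\nu'+\OS(\eps^2)\big).
\]
Here $K'_\nu(u,v)=p_\nu(u,v)K_\nu(u,v)$, with $p_\nu$ an odd polynomial on
$\R^{2n}$.
\end{prop}

\begin{proof}
Choose holomorphic coordinates at $m_\nu$ whose differential is the
identification of Lemma \ref{lm:angles}. Parametrize $\Gamma_1$ and $\Gamma_2$
near $m_\nu$, over a small ball $B\subset\R^n$, by
\[
\gamma_1(u)=u+O(|u|^2),\qquad
\gamma_2(v)=(e^{i\alpha_1}v_1,\dots,e^{i\alpha_n}v_n)+O(|v|^2).
\]
Each $d\gamma_i(0)$ is an isometry, so $\gamma_i^*\sigma_i=\tilde f_i\,du$ with
$\tilde f_i(0)=f_i(m_\nu)$. By \eqref{eq:Phi},
\[
\Phi(\gamma_1(u),\gamma_2(v))=Q(u,v)+O(3),\qquad
Q(u,v)=\sum_{\ell=1}^n\Big(\frac{u_\ell^2+v_\ell^2}{4}
-\frac{e^{-i\alpha_\ell}u_\ell v_\ell}{2}\Big),
\]
and $e^{-Q}=K_\nu$. Since $|\cos\alpha_\ell|<1$, the form $\re Q$ is positive
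definite. We take $B$ so small that this phase satisfies the hypotheses of Lemma
\ref{lm:scale} on $B\times B$, and that the charts for different $\nu$ are
disjoint.

Let $\chi\in C_c^\infty(B)$ equal $1$ near $0$. Put
$\chi_{i,\nu}=\chi\circ\gamma_i^{-1}$ and
$T_{k,\nu}=\chi_{1,\nu}T_k\chi_{2,\nu}$. These operators act between mutually
orthogonal subspaces. The kernel of $N_k=T_k-\sum_\nu T_{k,\nu}$ is
$\big(1-\sum_\nu\chi_{1,\nu}(x)\chi_{2,\nu}(y)\big)\nPi_k(x,y)$. The first factor
vanishes near the points $(m_\nu,m_\nu)$, which are the only points of
$\Gamma_1\times\Gamma_2$ on the diagonal. So this kernel is $O(k^{-\infty})$.

Trivialize $L^k$ by the unit frame $t^k$ of \eqref{eq:Phi}. The map
$\phi\mapsto\eps^{n/2}\big(\tilde f_i^{1/2}\,\phi\circ\gamma_i\big)(\eps\,\cdot)$
is unitary from $L^2(\gamma_i(B);\sigma_i)$ onto
$L^2(\eps^{-1}B)\subset L^2(\R^n)$. These maps turn $T_{k,\nu}$ into the operator
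with kernel
\[
\eps^n\,\big(\chi\tilde f_1^{1/2}\big)(\eps u)\,
\big(\chi\tilde f_2^{1/2}\big)(\eps v)\,
\nPi_k\big(\gamma_1(\eps u),\gamma_2(\eps v)\big).
\]
Insert \eqref{eq:norm}. Its remainder contributes a function supported in
$\eps^{-1}(B\times B)$, all of whose derivatives are $O(k^{-\infty})$, so it is
negligible in the Schwartz space. Lemma \ref{lm:scale} applies to the main term,
with $b(0)=\sqrt{\beta_\nu}$, and gives the result.
\end{proof}

\subsection{The two traces}

\begin{lm}\label{lm:gauss}
Put $\lambda=\sin\alpha$ and $\mu=\sqrt{1+\lambda^2}$. Then
\begin{equation}\label{eq:KK}
K_\alpha K_\alpha^*(u,u')=\sqrt{2\pi}\,
\exp\Big(-\frac{\lambda^2(u+u')^2+\mu^2(u-u')^2+i\sin(2\alpha)(u^2-u'^2)}{8}\Big).
\end{equation}
Consequently $\|K_\alpha\|_2^2=2\pi/\lambda$ and
$\|K_\alpha\|_4^4=(2\pi)^2/(\lambda\mu)$.
\end{lm}

\begin{proof}
With $\xi=\frac12\big((u+u')\cos\alpha-i(u-u')\sin\alpha\big)$, we have
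\[
\int_\R K_\alpha(u,v)\overline{K_\alpha(u',v)}\,dv
=e^{-(u^2+u'^2)/4}\int_\R e^{-v^2/2+\xi v}\,dv
=\sqrt{2\pi}\,e^{-(u^2+u'^2)/4+\xi^2/2},
\]
which is \eqref{eq:KK}. Its integral over the diagonal is
$\|K_\alpha\|_2^2=\sqrt{2\pi}\int e^{-\lambda^2u^2/2}du=2\pi/\lambda$. Integrating
its squared modulus in the variables $u\pm u'$ gives
$\|K_\alpha\|_4^4=2\pi\cdot\frac12\cdot\frac{2\sqrt\pi}{\lambda}\cdot
\frac{2\sqrt\pi}{\mu}$.
\end{proof}

\begin{prop}\label{prop:traces}
We have
\begin{align*}
\Tr(\rho_{k,1}\rho_{k,2})
&=\Big(\frac{2\pi}{k}\Big)^{n}\Big(\sum_\nu A_\nu+O(k^{-1})\Big),\\
\Tr\big((\rho_{k,1}\rho_{k,2})^2\big)
&=\Big(\frac{2\pi}{k}\Big)^{2n}\Big(\sum_\nu r_\nu A_\nu^2+O(k^{-1})\Big).
\end{align*}
\end{prop}

\begin{proof}
Let $q=2$ or $4$. Since $\|\cdot\|_q\leq\|\cdot\|_2$, Proposition
\ref{prop:model} and the triangle inequality give
\begin{equation}\label{eq:q}
\|T_k\|_q^q=\eps^{nq}\Big(\sum_\nu\beta_\nu^{q/2}\,
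\|K_\nu+\eps K_\nu'\|_q^q+O(\eps^2)\Big).
\end{equation}
Let $J$ be the unitary reflection $(J\phi)(u)=\phi(-u)$. The kernel $K_\nu$ is
even and $K'_\nu$ is odd, so
\begin{equation}\label{eq:J}
J(K_\nu+\eps K_\nu')J=K_\nu-\eps K_\nu' .
\end{equation}
Now $\|X\|_q^q=\Tr((XX^*)^{q/2})$, so $\|K_\nu+\eps K'_\nu\|_q^q$ is a polynomial
in $\eps$. By \eqref{eq:J} it is even. It therefore equals
$\prod_\ell\|K_{\alpha_\ell}\|_q^q+O(\eps^2)$, and Lemmas \ref{lm:gram} and
\ref{lm:gauss} conclude the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sub}}

Since $(\sum_\nu A_\nu)^2-\sum_\nu r_\nu A_\nu^2=C_2+C_3$, Proposition
\ref{prop:traces} gives
\[
E(\rho_{k,1},\rho_{k,2})=\Big(\frac{2\pi}{k}\Big)^n
\Big(C_1+O(k^{-1})+\sqrt{2(C_2+C_3)+O(k^{-1})}\Big).
\]
We have $C_2+C_3>0$ because $A_\nu>0$ and $r_\nu<1$. The square root is smooth at
positive numbers, and the theorem follows. \qed

\subsection{The super-fidelity}

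\begin{thm}[{\cite[Theorem 4.9]{LF}}]\label{thm:super}
We have
\[
G(\rho_{k,1},\rho_{k,2})=1-\frac12\Big(\frac{2\pi}{k}\Big)^{n/2}
\Big(\int_{\Gamma_1}f_1\sigma_1+\int_{\Gamma_2}f_2\sigma_2\Big)
+O\big(k^{-\min(n,\frac n2+1)}\big).
\]
\end{thm}

\begin{proof}
The purities $x_i=\Tr\rho_{k,i}^2$ are $O(k^{-n/2})$, so
$\sqrt{(1-x_1)(1-x_2)}=1-\frac12(x_1+x_2)+O(k^{-n})$. Also
$\Tr(\rho_{k,1}\rho_{k,2})=O(k^{-n})$ by Proposition \ref{prop:traces}. Insert
the values of $x_1,x_2$ given by Proposition \ref{prop:purity}.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\section{The fidelity and Le Floch's conjecture}\label{sec:fid}

We keep the notation of Section \ref{sec:subsuper}.

\begin{thm}\label{thm:fid}
We have $F(\rho_{k,1},\rho_{k,2})=(2\pi/k)^nC_F+O(k^{-(n+1)})$, where
\[
C_F=\Bigg(\sum_{\nu=1}^s\sqrt{\beta_\nu}\,\prod_{\ell=1}^n
\frac{\big(1+\sqrt{1+\sin^2\theta_{\ell,\nu}}\,\big)^{1/2}}
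{\sin\theta_{\ell,\nu}}\Bigg)^2 .
\]
\end{thm}

The conjecture also asserts that $C_F\geq C_E$, which then follows from the
inequality $F\geq E$ of \cite{Mis}. To prove the theorem we need the trace norm
of the model. We also need a new argument for the term $\eps K_\nu'$, since the
trace norm is not a polynomial function.

\subsection{The trace norm of the model}

Let $(h_j)_{j\in\N}$ be the orthonormal basis of Hermite functions. Mehler's
formula \cite[18.18.28]{DLMF} states that, for $0<\zeta<1$,
\[
\sum_{j\geq0}\zeta^jh_j(x)h_j(x')=\frac{1}{\sqrt{\pi(1-\zeta^2)}}
\exp\Big(-\frac{1-\zeta}{1+\zeta}\frac{(x+x')^2}{4}
-\frac{1+\zeta}{1-\zeta}\frac{(x-x')^2}{4}\Big).
\]
Take $\zeta=(\mu-\lambda)^2$, so that $\frac{1-\zeta}{1+\zeta}=\frac\lambda\mu$,
and put $x=\sqrt{\lambda\mu/2}\,u$. Comparison with \eqref{eq:KK} shows that
$K_\alpha K_\alpha^*$ has the orthonormal eigenbasis
\begin{equation}\label{eq:eta}
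\eta_j(u)=(\lambda\mu/2)^{1/4}\,e^{-i\sin(2\alpha)u^2/8}\,
h_j\big(\sqrt{\lambda\mu/2}\,u\big),
\end{equation}
with eigenvalues proportional to $\zeta^j$. Their sum is $2\pi/\lambda$, so they
equal $(2\pi/\lambda)(1-\zeta)\zeta^j$. Summing their square roots, and using
$\mu^2-\lambda^2=1$, we get
\begin{equation}\label{eq:K1}
\|K_\alpha\|_1^2=\frac{2\pi}{\lambda}\,\frac{1+\sqrt\zeta}{1-\sqrt\zeta}
=\frac{2\pi(1+\mu)}{\lambda^2}.
\end{equation}

\begin{lm}\label{lm:odd}
We have $\|K_\nu+\eps K_\nu'\|_1=\|K_\nu\|_1+O(\eps^2)$.
\end{lm}

\begin{proof}
We drop the index $\nu$. Taking tensor products, we obtain a singular value
decomposition $K=\sum_{j\in\N^n}\kappa_j\langle\cdot,g_j\rangle\eta_j$. Here
$(g_j)$ is orthonormal, the $\kappa_j>0$ decay exponentially in $|j|$, and
$\eta_j$ is a product of functions \eqref{eq:eta}, hence is even or odd.

The kernel satisfies $v_\ell K=e^{i\alpha_\ell}(2\partial_{u_\ell}+u_\ell)K$.
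Therefore $K'=pK=DK$, where $D$ is a polynomial in the operators $u_\ell$ and
$\partial_{u_\ell}$ with terms of odd degree only. As $D$ reverses parity,
$D\eta_j$ is orthogonal to $\eta_j$. The recurrence relations
$(x\pm\partial_x)h_j=\sqrt{2j+1\mp1}\,h_{j\mp1}$ show that $\|D\eta_j\|$ grows at
most polynomially in $|j|$. Now
$K+\eps K'=\sum_j\kappa_j\langle\cdot,g_j\rangle(\eta_j+\eps D\eta_j)$, so
\[
\|K+\eps K'\|_1\leq\sum_j\kappa_j\sqrt{1+\eps^2\|D\eta_j\|^2}
\leq\|K\|_1+\frac{\eps^2}{2}\sum_j\kappa_j\|D\eta_j\|^2,
\]
and the last series converges. Conversely, by \eqref{eq:J}, $K$ is the average of
$K+\eps K'$ and of its conjugate by $J$. Hence $\|K\|_1\leq\|K+\eps K'\|_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fid}}

We check that both errors in Proposition \ref{prop:model} are small in trace
norm. The operator $N_k=T_k-\sum_\nu\chi_{1,\nu}T_k\chi_{2,\nu}$ has rank at most
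$(s+1)\dim\Hil_k=O(k^n)$. By the Cauchy--Schwarz inequality,
$\|N_k\|_1=O(k^{n/2})\|N_k\|_2=O(k^{-\infty})$.

Next, the harmonic oscillator $H=-\Delta+|u|^2$ on $\R^n$ has eigenvalues
$2|j|+n$, $j\in\N^n$, so $\|H^{-n}\|_2<\infty$. An operator $X$ with kernel
$\OS(\eps^2)$ therefore satisfies
$\|X\|_1\leq\|H^{-n}\|_2\|H^nX\|_2=O(\eps^2)$.

Thus \eqref{eq:q} also holds for $q=1$. By Lemma \ref{lm:odd},
\[
\|T_k\|_1=\eps^n\Big(\sum_\nu\sqrt{\beta_\nu}\,\|K_\nu\|_1+O(\eps^2)\Big).
\]
Insert \eqref{eq:K1} for each tensor factor of $K_\nu$, take the square, and
apply Lemma \ref{lm:gram}. \qed

\subsection{Two great circles on the sphere}

Give the unit sphere half of its area form, and let $\Gamma_1,\Gamma_2$ be great
circles meeting at an angle $\alpha\in(0,\frac\pi2]$, with uniform densities.
Each has length $\sqrt2\,\pi$, so $s=2$ and $\beta_1=\beta_2=1/(2\pi^2)$. Theorem
\ref{thm:fid} gives
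\[
F(\rho_{k,1},\rho_{k,2})
=\frac{4\big(1+\sqrt{1+\sin^2\alpha}\,\big)}{\pi k\sin^2\alpha}+O(k^{-2}).
\]
This sharpens the bounds $O(k^{-1+\delta})$, $\delta>0$, of
\cite[Theorem 5.9]{LF}. It also confirms the form $C(\alpha)/(k\sin^2\alpha)$,
with $C(\alpha)$ in a small interval, which was proposed there on numerical
grounds.

\end{document}
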